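\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{corollary}{Corollary}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\BB}{\mathcal{B}}

\begin{document}

\title{Perfect simulation of long memory processes at the critical continuity rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a process on a finite or countable alphabet, specified by a kernel which may depend on the whole past and may forbid some transitions. Let $r_k$ be the oscillation of the logarithm of the kernel over histories sharing their last $k$ letters. The general criteria for perfect simulation in \cite{CFF} and \cite{DP} need a continuity rate of order $1/k$. We prove that $\limsup\sqrt{k}\,r_k<2\sqrt2$ is enough, together with a Doeblin condition which is also necessary. The unique compatible process is then a finitary factor of an i.i.d.\ sequence, with which the trajectories started from all histories coalesce. The algorithm reads the i.i.d.\ sequence on both sides of the site to be sampled. The exponent $1/2$ cannot be lowered.
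\end{abstract}

\section{Introduction}\label{sec1}

Coupling from the past was introduced by Propp and Wilson \cite{PW} for finite Markov chains. Foss and Tweedie \cite{FT} showed that, for a general chain, it can be made to succeed exactly when the chain is uniformly ergodic. Comets, Fern\'andez and Ferrari \cite{CFF} carried the method over to processes with infinite memory. De Santis and Piccioni \cite{DP} then isolated the notion of backward coalescence time and removed the minorization condition of \cite{CFF}. Our purpose is to weaken the continuity assumption in this last result.

Let $G$ be a finite or countable alphabet. Words are written with the oldest letter first. A \emph{history} is a sequence $w=(\dots,w_{-2},w_{-1})$, and $wx$ is the history obtained by appending the word $x$. We write $w\sim_k w'$ if the last $k$ letters of $w$ and $w'$ agree. A kernel $p(g|w)$ gives the probability that the letter $g$ follows $w$. We denote by $P_w$ the law of the letters generated by $p$ after $w$, as well as its restriction to words of any given length.

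We fix a closed nonempty set $\HH$ of \emph{admissible} histories, such that $wg\in\HH$ whenever $w\in\HH$ and $p(g|w)>0$. All histories below are admissible. A process $(X_n)_{n\in\mathbf Z}$, stationary or not, is \emph{compatible} with $p$ if its histories lie in $\HH$ and $p$ is the conditional law of each letter given the earlier ones. For the set $\HH$ defined in \cite{DP} the first requirement is automatic. Two measures of continuity are
\[
a_k=\inf_{w}\sum_{g\in G}\inf_{w'\sim_k w}p(g|w'),\qquad
r_k=\sup\Big\{\log\frac{p(g|w)}{p(g|w')}:\ w\sim_k w',\ p(g|w)>0\Big\}.
\]

Theorem 2 of \cite{DP} gives a perfect simulation algorithm, even if $a_0=0$, provided that the Markovian part of the kernel coalesces with positive probability and
\begin{equation}\label{cff}
\sum_{n\ge1}\prod_{k=1}^n a_k=\infty .
\end{equation}
This fails as soon as $1-a_k\ge c/k$ eventually, with $c>1$. Later algorithms exploit further structure: dependence on the past that varies with the history \cite{Ga,GG,Gar}, sparse dependence \cite{DLL}, or monotonicity \cite{GT}. As far as we know, none of them goes beyond the order $1/k$ when only the continuity rate is given.

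Much more is known about uniqueness. For a positive kernel on a finite alphabet, the stationary compatible process is unique if $\sum r_k^2<\infty$ \cite{JO}; see \cite{GGT} for forbidden transitions. It is unique and Bernoulli if $r_k=o(k^{-1/2})$ \cite{JOP}. It is unique if $\limsup\sqrt k\,r_k<2$ \cite{BCJO}, by a method which does not give the Bernoulli property. On the other hand, for every $\alpha<1/2$, uniqueness can fail with $r_k=O(k^{-\alpha})$ \cite{BHS}.

Suppose that $r_{k_0}<\infty$ for some $k_0\geq 1$, and put
\[
S(n)=\sum_{k_0\le k\le n}r_k^2 .
\]
Our main result, Theorem \ref{main}, shows that under a Doeblin condition perfect simulation is possible whenever
\begin{equation}\label{either}
\limsup_{n\to\infty}\frac{S(n)}{\log n}<8
\qquad\text{or}\qquad
\liminf_{n\to\infty}\frac{S(n)}{\log n}<4 .
\end{equation}
In particular $\limsup\sqrt k\,r_k<2\sqrt2$ suffices. Thus perfect simulation reaches the optimal exponent, and at that exponent it covers a range of constants larger than the uniqueness range of \cite{BCJO}. If the positive values of $p$ are bounded away from zero, as for the generalized random walks of \cite{DP}, our hypotheses are strictly weaker than those of Theorem 2 of \cite{DP}. The conclusion differs in one respect: our algorithm reads finitely many random sources on both sides of the site to be sampled, whereas that of \cite{DP} reads only earlier ones.

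The paper is organized as follows. Section \ref{sec2} defines the kind of algorithm we construct and states the assumptions. The algorithm fills in a partially specified sequence on larger and larger blocks, and Section \ref{sec3} sets up one stage of this procedure. This way of building a finitary coding is used by Spinka \cite{Sp}; unspecified letters also appear in \cite{DLL}.

Each stage has to respect the letters already written. Conditioning on them multiplies the continuity rate by a constant, which cannot be afforded at the critical rate. In Section \ref{sec4} we therefore work with unconditioned laws, and drive all histories approximately to a common word. Only there does the constant $8$ matter. The use of long blocks and squared variations comes from \cite{JOP,BCJO}, and the key estimate adapts the fractional moment method of Kahane and Peyri\`ere \cite{KP}. In Section \ref{sec5} the error is made so small that any constant can be absorbed, and it is then removed. Section \ref{sec6} assembles the algorithm and gives examples.

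\section{Coalescent codings and continuity assumptions}\label{sec2}

Let $\mathbf U=(U_n)_{n\in\mathbf Z}$ be i.i.d.\ uniform variables, the \emph{sources}. Consider measurable functions $X_0\in G$ and $\tau_0\in-\mathbf N$ of $\mathbf U$. Let $X_n$ and $\tau_n-n$ be the same functions of $(U_{n+j})_{j\in\mathbf Z}$. We call $(X_n,\tau_n)_{n\in\mathbf Z}$ a \emph{coalescent coding} for $p$ if the following hold.
\begin{enumerate}
\item[C1.] There is an a.s.\ finite stopping time for the filtration $\sigma(U_{-k},\dots,U_k)$, $k\ge0$, at which $X_0$ and $\tau_0$ are determined.
\item[C2.] For every $m\in\mathbf Z$ and $w\in\HH$ there is, on an extension of the probability space, a process $(X^{m,w}_n)_{n\ge m}$ with law $P_w$ such that a.s.\ $X^{m,w}_n=X_n$ whenever $m\le\tau_n$.
\end{enumerate}
These are the counterparts of the properties H1 and H2 of a backward coalescence time in \cite{DP}. By C1, the process $\mathbf X=(X_n)$ is a finitary factor of $\mathbf U$: any finite window of it is computed exactly from finitely many sources.

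Our assumptions are the following.
\begin{enumerate}
\item[A1.] $r_{k_0}<\infty$, and there is a sequence of integers $n\to\infty$ along which $\limsup S(n)/\log n<8$ and $S(n^2)=O(\log n)$.
\item[A2.] There are $s\ge k_0$ and a word $\mathbf b$ of length $k_0$ such that
\[
\inf_{w\in\HH}P_w(\text{the first $s$ letters end with }\mathbf b)>0 .
\]
\end{enumerate}
Each condition in (\ref{either}) implies A1; for the second, take the integer parts of the square roots of a sequence realizing the lower limit. Since $r_k$ is nonincreasing, A1 implies $r_k\to0$.

\begin{proposition}\label{unique}
Suppose that A1 holds and that a coalescent coding exists. Then $\mathbf X$ is stationary, it is the only process compatible with $p$, and A2 holds.
\end{proposition}

\begin{proof}
Stationarity is clear. For a finite window $I$, C2 gives, in total variation,
\begin{equation}\label{loss}
\sup_{w}\|\mathrm{law}(X^{m,w}_I)-\mathrm{law}(X_I)\|\le \Pr\big(\min_{n\in I}\tau_n<m\big)\longrightarrow0,\qquad m\to-\infty .
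\end{equation}
This proves A2. Conditioning a compatible process on its history before $m$, we also see that it has the law of $\mathbf X$.

By (\ref{loss}), every word $x$ of positive probability for $\mathbf X$ ends some $w'\in\HH$. As $\HH$ is closed, the histories of $\mathbf X$ are admissible. If $x$ has length $k\ge k_0$, the conditional probability that $g$ follows $x$ is within a factor $e^{\pm r_k}$ of $p(g|w')$. This holds for $X^{m,w}$, hence for $\mathbf X$. Letting $k\to\infty$, martingale convergence shows that $\mathbf X$ is compatible.
\end{proof}

From here to the end of Section \ref{sec5} we assume A1 and A2. The squares of the $r_k$ enter through the following form of Hoeffding's inequality.

\begin{lemma}\label{hoeff}
Let $A$ and $P$ be laws of a word generated in finitely many steps. Suppose that, whatever the earlier steps, the two conditional laws of step $j$ have the same support, and the logarithm of their ratio ranges in an interval of length $d_j$. Put $\sigma^2=\sum d_j^2$ and $W=A/P$, and let $W_j$ be the likelihood ratio of the first $j$ steps. Then
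\[
E_PW^q\le e^{q(q-1)\sigma^2/8}\quad (q\notin(0,1)),\qquad
P\big(\max_j|\log W_j|\ge y\big)\le 2e^{-y^2/\sigma^2}\quad (y\ge\sigma^2).
\]
\end{lemma}

\begin{proof}
For one step, $q\mapsto\log E_PW^q$ vanishes at $0$ and $1$. Its second derivative is the variance of a variable with range $d_j$, so it is at most $d_j^2/4$. This gives the first bound for one step, and successive conditioning gives it in general. The second bound is Doob's inequality for $W_j^q$ with $q=\pm2y/\sigma^2$.
\end{proof}

Next we select the block lengths at which we shall work.

\begin{lemma}\label{scales}
There are $\gamma<1$, $c_0>0$, $D<\infty$ and arbitrarily large integers $t$ such that $S(4^t)\le Dt$, and at least $c_0t$ integers $i\in[c_0t,(1-c_0)t]$ satisfy
\begin{align}
S(2^i)-S(2^j)&\le 8\gamma\log 2^{i-j}, &&0\le j\le i,\label{back}\\
S(2^j)-S(2^i)&\le D(j-i), &&i\le j\le 2t.\label{forw}
\end{align}
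\end{lemma}

\begin{proof}
Take $t=\lfloor\log_2n\rfloor$, with $n$ large in the sequence of A1. Then $S(2^t)\le8\gamma_0\log2^t$ and $S(4^t)\le D_0t$, for fixed $\gamma_0\in(0,1)$ and $D_0$. Fix $\gamma\in(\gamma_0,1)$ and put $4c_0=1-\gamma_0/\gamma$. The sequence $S(2^i)-8\gamma\log2^i$ starts from a nonnegative value and decreases by at most $8\gamma\log2$ per step. So it reaches a new minimum at least $4c_0t$ times in $[1,t]$, and these indices satisfy (\ref{back}).

The indices violating (\ref{forw}) can be covered, from left to right, by disjoint intervals $[i,j)$ with $j\le 2t$ and $S(2^j)-S(2^i)>D(j-i)$. Hence there are at most $D_0t/D$ of them. Take $D=2D_0/c_0$, and discard these indices and those outside $[c_0t,(1-c_0)t]$.
\end{proof}

For such $t$ and $i$ we call $N=2^i$ a \emph{regular scale}. A large regular scale satisfies, with $C$ independent of $t$,
\begin{equation}\label{reg}
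r_N^2\le C/N,\qquad S(KN)-S(N/4)\le C\log K\quad\text{for }2\le K\le 4^t/N .
\end{equation}

\section{Partial words and systems of cells}\label{sec3}

A \emph{partial word} is a word over $G\cup\{*\}$; it is \emph{blank} if it consists only of stars. We write $z'\succeq z$ if $z'$ agrees with $z$ wherever $z$ has a letter of $G$, and we let $[z]$ be the set of words $x\succeq z$ without stars. A law $P$ \emph{fits} a random partial word $Z$ if $X\sim P$ can be coupled with $Z$ so that $X\succeq Z$. We call $Z$ \emph{sound} if every $P_w$ fits it.

Mixtures of sound words are sound. So are concatenations of independent sound words: generate $X$ from left to right, sampling each portion from its conditional law given the corresponding partial word, in the coupling attached to the current history. All our sequential couplings are understood in this way.

We use Strassen's theorem \cite{St} in the following form. Let $\mu$ and $\Lambda$ be finite measures of equal mass on countable sets $E$ and $F$, and let a set $[y]\subset E$ be given for each $y\in F$. A coupling concentrated on $\{(x,y):x\in[y]\}$ exists if and only if
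\begin{equation}\label{hall}
\Lambda\{y:[y]\subset \BB\}\le\mu(\BB)\qquad\text{for all }\BB\subset E .
\end{equation}

A \emph{system of cells} consists of an integer $\ell$, a number $\delta\in(0,1)$ and finitely many types of cells. Each type has a length at most $\ell$ and a random partial word of that length, with finitely many values. This word is blank if a coin of probability $\delta$ succeeds, and is drawn from a sound law otherwise.

A \emph{stretch} is a finite sequence of cells, and $Y$ always denotes the concatenation of their independent partial words. On a stretch of $b$ cells, $Y$ is a mixture of the blank word, with weight $\delta^b$, and of a sound word. A stretch has \emph{size} $T$ if its length lies in $(T-\ell,T]$. For $T\ge\ell$, any stretch can be cut into pieces of size $T$ and a remainder of length at most $T$. We say that a stretch \emph{carries} $Z\succeq Y$ if a joint law of $(Y,Z)$ with this property is given. This law never depends on the history $w$ from which $X$ is started.

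The system is fixed until the end of Section \ref{sec5}. Positive constants $c,C$ depend only on it and on $p$, and may change from line to line.

A law $A$ of the word on a stretch is \emph{$\rho$-close} to $P_w$ if the conditional law of each cell, given any word $x$ of positive probability on the earlier cells, lies between $(1-\rho)P_{wx}$ and $(1+\rho)P_{wx}$. If $\rho\le\delta$, such a law fits $Y$: on each cell, match $(1-\delta)P_{wx}$ with the sound part and the rest with the blank part.

\begin{lemma}\label{marks}
Let $L\ge s+\ell$, and call \emph{slot} a stretch of size $2L$. There are a word $\mathbf b_L$ of length $L$ and $\alpha_L>0$ with the following property. On each slot one can define, jointly with $Y$, an event of probability $\alpha_L$, called a \emph{mark}, such that every $X\sim P_w$ can be coupled with both so that $X\succeq Y$, and $X$ ends with $\mathbf b_L$ if the slot is marked.
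\end{lemma}

\begin{proof}
Prolong $\mathbf b$ to a word $\mathbf b_L$ by letters having positive probability after one history ending with $\mathbf b$. Since $r_{k_0}<\infty$, their probability is bounded below after all such histories. By A2, a word with law $P_w$ and length at least $L+s$ ends with $\mathbf b_L$ with probability at least some $\beta>0$. Now $Y$ is a mixture of the blank word, with weight $\delta^{2L}$, and of a sound word. On the blank part, put the mark with probability $\beta$.
\end{proof}

The next lemma finds inside $P_w$ an approximate copy of a nearby law.

\begin{lemma}\label{split}
Let $A$ be $\rho$-close to $P=P_w$, with $\rho<1$. Let $B\ge1$, $q>1$ and $\eta=1/(4B)$. Then $P=\eta A'+(1-\eta)R$, where $A'$ and $R$ are $\rho$-close to $P$ and
\[
\|A'-A\|\le B^{1-q}E_P(A/P)^q .
\]
\end{lemma}

\begin{proof}
Let $A'$ follow $A$ up to the first cell after which the likelihood ratio exceeds $B$, and follow $P$ afterwards. Its likelihood ratio $W'$ never exceeds $2B$. By optional stopping,
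\[
\|A'-A\|\le E_P[W';W'>B]\le B^{1-q}E_P(A/P)^q .
\]
Define $R$ by the stated identity. For the conditional laws of a cell, with $W'$ evaluated before that cell, we have
$R-P=\frac{\eta W'}{1-\eta W'}(P-A')$. The coefficient is at most $1$.
\end{proof}

An approximate coupling may violate the constraint $X\succeq Y$. This can be repaired at a small cost.

\begin{lemma}\label{repair}
There is $C_1\ge1$ with the following property. Let a stretch carry $Z\succeq Y$, let $P$ be $\delta/2$-close to some $P_w$, and let $0<\theta\le1/2$ and $v\le\theta^{C_1}$. Let $Z^\theta$ equal $Y$ on an independent event of probability $\theta$, and $Z$ otherwise. Suppose that $X\sim P$ can be coupled with $(Y,Z)$ so that $\Pr(X\not\succeq Z)\le v$. Then it can be coupled with $(Y,Z^\theta)$ so that $X\succeq Y$ a.s.\ and $\Pr(X\not\succeq Z^\theta)\le v$.
\end{lemma}

\begin{proof}
We first show that, for some $c\in(0,1)$ and all bounded $f\ge0$,
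\begin{equation}\label{hyper}
E\inf_{[Y]}f^{1+c}\le(E_Pf)^{1+c},\qquad E\sup_{[Y]}f^{1-c}\ge(E_Pf)^{1-c}.
\end{equation}
Consider one cell. Write $Y$ as a mixture of the blank word, with weight $\delta/2$, and of a word $Y^\circ$. The blank part of $Y^\circ$ has weight at least $\delta/2$, so $P$ fits $Y^\circ$. Let $\pi>0$ be the least positive probability of a value of $Y^\circ$, over all types. The case $E_Pf=0$ is immediate, so let $E_Pf=1$.

Put $a=\inf f\le1$ and $g=\inf_{[Y^\circ]}f$. Then $Eg\le1$, so $a\le g\le1/\pi$ and $g^{1+c}\le a+(1+c)\pi^{-c}(g-a)$. For small $c$ this gives
\[
E\inf_{[Y]}f^{1+c}\le a+(1-\delta/2)(1+c)\pi^{-c}(1-a)\le1 .
\]
Next put $b=\sup f\ge1$ and $g=\sup_{[Y^\circ]}f$. Then $Eg\ge1$ and $g^{1-c}\ge b^{-c}g$. For $c\le\delta/2$ this gives
\[
E\sup_{[Y]}f^{1-c}\ge b^{-c}(1-\delta/2+b\delta/2)\ge b^{\delta/2-c}\ge1 .
\]
For several cells use induction. Move the expectation over the later cells inside the infimum, or supremum, over the word $x$ on the first cell, and apply the one-cell inequality to $x\mapsto E_P(f|x)$. If $x$ has probability zero, give this function the value $\sup f$ in the first case and $0$ in the second. This proves (\ref{hyper}).

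Now keep the part of the given coupling on which $X\succeq Z$ and the independent event does not occur. The unmatched parts of $P$ and of the law $\Lambda$ of $Y$ are $\theta P+\alpha$ and $\theta\Lambda+\beta$, where $\alpha\le P$ and $\beta\le\Lambda$ have equal mass, at most $v$. It remains to check (\ref{hall}) for these measures.

For a set $\BB$ of words put $x=P(\BB)$ and $y=\Lambda([Y]\subset \BB)$. Then
\[
\beta([Y]\subset \BB)-\alpha(\BB)\le\min(v,y,1-x),
\]
and we must bound this by $\theta(x-y)$. By (\ref{hyper}), $y\le x^{1+c}$ and $1-y\ge(1-x)^{1-c}$. Let $c'=1-2^{-c}$. If $x\le1/2$, then $x-y\ge c'x$ and $\min(v,y)\le v^{c/2}x$. If $x>1/2$, then $x-y\ge c'(1-x)^{1-c}$ and $\min(v,1-x)\le v^{c/2}(1-x)^{1-c}$. So $v^{c/2}\le c'\theta$ suffices, and this holds if $C_1$ is large.
\end{proof}

\section{Driving all histories towards a common word}\label{sec4}

After a marked slot, all trajectories can be made to follow one kernel which ignores the earlier past. The likelihood ratio of a single such attempt grows like a power of the length of the stretch. We show that, when $\gamma<1$, averaging over the starting point cancels this growth.

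\begin{lemma}\label{target}
For every $\kappa\in(0,1/8]$ there is $\eta>0$ with the following property. Let $0<\rho\le\delta/2$, and let $N$ be a regular scale, large enough in terms of $\kappa$ and $\rho$. Then every stretch of size $N$ carries $V\succeq Y$ such that, for every $w$,
\[
P_w=\eta A'+(1-\eta)R ,
\]
where $R$ is $\rho$-close to $P_w$, and $X\sim A'$ can be coupled with $(Y,V)$ as follows: $X\succeq Y$ a.s., and with probability at least $1-\kappa$ the words $X$ and $V$ coincide after the first $\kappa N$ sites.
\end{lemma}

\begin{proof}
Say that a law on $G$ is \emph{within $d$} of $p(\cdot|w)$ if it has the same support and the logarithm of their ratio ranges in an interval of length $d$. Such laws form a convex set, and their ratio to $p(\cdot|w)$ lies in $[e^{-d},e^d]$.

Let $x$ be a word of length $k\ge k_0$ which ends some history. Define $\bar p(g|x)$ to be proportional to the geometric mean of the supremum and the infimum of $p(g|w)$ over the histories $w$ ending with $x$. This mean is within a factor $e^{\pm r_k/2}$ of each such $p(g|w)$. Hence $\bar p(\cdot|x)$ is within $r_k$ of each such $p(\cdot|w)$.

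Choose powers of two $L\ge s+\ell$ and $J$ such that $e^{\ell r_L}\le1+\rho$ and $(1-\alpha_L)^J\le\kappa/3$. Let $\bar P$ be the law of the letters generated successively by $\bar p$ after $\mathbf b_L$. It is $\rho$-close to $P_{w'}$ for every $w'$ ending with $\mathbf b_L$, so it fits $Y$ on any stretch.

\medskip\noindent\emph{The attempts.}
Put $n=\lfloor\kappa N/(4L)\rfloor$, and suppose $N$ so large that $n\ge2J$. Cut $2n$ slots from the left of the stretch, with independent marks as in Lemma \ref{marks}. They occupy at most $\kappa N$ sites. Choose $i$ uniformly in $\{1,\dots,n\}$, and look for the first marked slot among $i+1,\dots,i+J$. After that slot let $V$ be a word with law $\bar P$ which extends $Y$; elsewhere let $V=Y$. If no mark is found, $V=Y$ everywhere.

Starting from $w$, generate $X$ slot by slot with the couplings of Lemma \ref{marks}, and let it copy $V$ after the mark found. If there is none, continue with the kernel $p$, extending $Y$. Thus $X\succeq V$. Let $A_i$ be the law of $X$ given $i$, and put
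\[
P=P_w,\qquad A=\frac1n\sum_iA_i,\qquad W_i=\frac{A_i}{P},\qquad W=\frac AP .
\]

Given $i$, the earlier letters and the marks of the completed slots, the next letter is drawn from $p$ or from $\bar p$. By convexity, the one-letter conditional laws of $A_i$ therefore have these properties:
\begin{itemize}
\item they equal those of $P$ up to the end of slot $i$;
\item they are always within $r_L$ of those of $P$;
\item for $2J\le d\le n$, at the $j$-th site after slot $i+d$ they are within $r_{dL/2+j}$ of those of $P$.
\end{itemize}
For the last one, note that the word on which $\bar p$ is conditioned has length at least $L+(d-J)L+j-1$. In particular $A$ is $\rho$-close to $P$.

\medskip\noindent\emph{A fractional moment.}
Fix $\lambda\in(0,1)$ with $\gamma'=\gamma/(1-\lambda)<1$. By telescoping and the mean value theorem,
\begin{equation}\label{tele}
W^{1+\lambda}\le\frac2n\sum_{i=1}^n W_i\Big(\frac1n\sum_{j=i}^n W_j\Big)^\lambda .
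\end{equation}
Divide the indices $j\ge i$ into the groups $[i,i+2J)$ and $[i+d,i+2d)$, where $d$ runs over the powers of two in $[2J,n]$. As $y\mapsto y^\lambda$ is subadditive, we can treat the groups separately.

Let $\Sigma$ be the sum of the $W_j$ over $[i+d,i+2d)$. Condition on the letters up to the end of slot $i+d$. The conditional mean of $\Sigma$ under $P$ is at most $d$. Write $W_i=W'W''$, where $W'$ is the likelihood ratio of the letters conditioned on, so that $E_PW'=1$. By (\ref{back}), Lemma \ref{hoeff} applies to $W''$ with
\[
\sigma^2\le S(N)-S(dL/2)\le8\gamma\log\frac{2N}{dL}.
\]
So the conditional $L^{1/(1-\lambda)}$ norm of $W''$ is at most $(2N/(dL))^{\lambda\gamma'}$. H\"older's inequality and $N/L\le8n/\kappa$ give
\[
E_P\big[W_i(\Sigma/n)^\lambda\big]\le\Big(\frac dn\Big)^{\lambda}\Big(\frac{2N}{dL}\Big)^{\lambda\gamma'}\le\frac{16}{\kappa}\Big(\frac dn\Big)^{\lambda(1-\gamma')}.
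\]
The sum over $d$ is at most $C/\kappa$.

For the first group apply H\"older's inequality without conditioning, with $\sigma^2\le4JLr_L^2+8\gamma\log N$. For fixed $\kappa,L,J$ its contribution is $O(N^{-\lambda(1-\gamma')})$. By (\ref{tele}), for large $N$,
\[
E_PW^{1+\lambda}\le C/\kappa ,
\]
where $C$ does not depend on $\rho$.

Choose $B\ge1$ with $B^{-\lambda}C/\kappa\le(\kappa/3)^{C_1}$, and apply Lemma \ref{split} with $q=1+\lambda$. Since $A$ fits $V$, Lemma \ref{repair} applies to $A'$ with $\theta=\kappa/3$. The word $V^\theta$ has the required property: each of the three possible failures (no mark, replacement by $Y$, and $X\not\succeq V^\theta$) has probability at most $\kappa/3$.
\end{proof}

We draw two consequences, for which the following notation is useful. An \emph{error} of a word $X$ with respect to $Z$ is a site where $Z$ has a letter of $G$ different from that of $X$. For $T\ge2\ell$, we say that $\QQ(T,u,v)$ holds if every stretch of size $T$ carries $Z\succeq Y$ such that:
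\begin{itemize}
\item the expected fraction of stars in $Z$ is at most $u$;
\item every $X\sim P_w$ can be coupled with $(Y,Z)$ so that $X\succeq Y$ a.s.\ and the expected fraction of errors is at most $v$.
\end{itemize}

\begin{lemma}\label{soft}
For every $v>0$ there is $T$ such that $\QQ(T,0,v)$ holds.
\end{lemma}

\begin{proof}
Let $v_*\le 1$ be the infimum of the values $v$ for which such a $T$ exists. Fix $\kappa$, and let $\eta$ be as in Lemma \ref{target}. Suppose that $\QQ(T,0,v)$ holds and let $\theta\in(0,1)$. If $\rho$ is small enough, every law on a stretch of size $T$ which is $\rho$-close to some $P_w$ has the form $(1-\theta)P_w+\theta A''$, with $A''$ fitting $Y$. Indeed $A''/P_w\to1$ uniformly as $\rho\to0$.

Cut a stretch of large regular size $N$ into pieces of size $T$. On each piece, independently, use the word given by $\QQ(T,0,v)$ with probability $1-\theta$. Everywhere else use $Y$, with its stars replaced by a fixed letter. Call the result $\tilde Z$. Any law $\rho$-close to some $P_w$ can be coupled with $(Y,\tilde Z)$ piece by piece, extending $Y$, with expected fraction of errors at most $v+2\theta$.

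Now let $Z$ be, with probability $\eta$, the word $V$ of Lemma \ref{target} with its stars replaced by a fixed letter, and let $Z=\tilde Z$ otherwise. Coupling $A'$ with the first alternative and $R$ with the second, we get
\[
v_*\le3\kappa\eta+(1-\eta)(v+2\theta).
\]
Since $\eta$ does not depend on $\rho$, we may let $v\downarrow v_*$ and $\theta\downarrow0$. Hence $v_*\le3\kappa$ for every $\kappa$.
\end{proof}

The second consequence is a way of forcing agreement which can be used only rarely, but fails much more rarely still.

\begin{lemma}\label{trial}
Let the regular scale $N$ and the integer $K$ be large enough, with $2KN\le4^t$. A stretch made of $K$ pieces of size $N$ carries $V\succeq Y$, whose last $N/2$ symbols end an admissible history, such that for every $w$
\[
P_w=\eta A'+(1-\eta)R,\qquad \eta=\tfrac14e^{-C\sqrt K\log K}.
\]
Here $R$ fits $Y$, and $X\sim A'$ can be coupled with $(Y,V)$ so that $\Pr(X\not\succeq V)\le e^{-cK}$.
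\end{lemma}

\begin{proof}
Apply Lemma \ref{target} to each piece, with $\kappa=1/8$ and $\rho=\delta/2$, and call $\eta_0$ the resulting weight. Give each piece an independent environment: its word $Y$, its target word, and a coin of probability $\eta_0$ choosing between the two components. Every $P_w$ is coupled with this environment, extending $Y$. Two words generated from the same environment, starting from any two histories, agree on the last $N/2$ sites with probability at least $3\eta_0/4$.

Generate $X^0$ in this way along the stretch, from a fixed history. Let $V$ equal $X^0$ on the last $N/2$ sites, and $Y$ elsewhere. Generate $X$ from $w$ with the same environments, up to the first piece on whose last $N/2$ sites it agrees with $X^0$. From then on let it copy $X^0$. Then $\Pr(X\not\succeq V)\le(1-3\eta_0/4)^K$.

Let $A$ be the law of $X$. The conditional law of a cell, given the earlier letters $x$, is a mixture of laws $P_{w'}$ with $w'\sim_{N/2}wx$. So $A$ is $\delta/2$-close to $P_w$ for large $N$.

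Decompose $A$ according to the piece at which agreement first occurs. The part with no agreement is at most $P_w$. For the part corresponding to piece $j$, write the word as $xx'$, with $x$ on the first $j$ pieces. This part is at most $P_w(x)\nu(x'|x)$, where $\nu(\cdot|x)$ is a mixture of laws $P_{w'}$ with $w'\sim_{N/2}wx$. By (\ref{reg}), Lemma \ref{hoeff} applies to $P_{w'}/P_{wx}$ with $\sigma^2\le C\log K$. By Minkowski's inequality, for $q=\sqrt K$ and some constant $C_2\geq 2$,
\[
\|A/P_w\|_{L^q(P_w)}\le(K+1)e^{Cq\log K}\le e^{C_2q\log K}.
\]
Lemma \ref{split} with $B=e^{3C_2q\log K}$ now gives $\|A'-A\|\le e^{-K}$, and the claim follows.
\end{proof}

\section{From approximate to exact coalescence}\label{sec5}

To remove the errors we must cover them by stars whose positions do not depend on the history. We shall put stars on the errors of finitely many independent samples, all started from one reference history. The following lemma explains why this is enough.

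\begin{lemma}\label{list}
Let $\mu,\nu$ be positive laws on a countable set $E$, with $\sum\mu^2/\nu\le e^h$ and $\sum\nu^2/\mu\le e^h$. Let $\theta\in(0,1)$ and $M\ge2+he^h\theta^{-2}$. Let $\mathcal L$ be $E$ with probability $\theta$, and otherwise the set of values of $M$ independent samples of $\nu$. Then $X\sim\mu$ can be coupled with $\mathcal L$ so that $X\in\mathcal L$ a.s.
\end{lemma}

\begin{proof}
By (\ref{hall}) we need $(1-\theta)\nu(\BB)^M\le\mu(\BB)$ for $\BB\ne E$. If $\nu(\BB^c)\le\theta^2e^{-h}$, the Cauchy--Schwarz inequality gives $\mu(\BB^c)\le\theta$. Otherwise $\nu(\BB)^{M-2}\le e^{-h}$, while Cauchy--Schwarz gives $\nu(\BB)^2\le e^h\mu(\BB)$.
\end{proof}

Fix $k_1\ge s+\ell$ such that $e^{\ell r_{k_1}}\le1+\delta/2$.

\begin{lemma}\label{cover}
There are $c,C$ with the following property. Assume $\QQ(T,u,v)$. Let $0<\theta\le1/2$, $k\ge k_1$, $m\ge T$ and $Tr_m^2\le c\theta^2$. Fix $w^0\in\HH$ and a stretch of length $n\ge3m/\theta$. This stretch carries $Z'\succeq Y$ with expected fraction of stars at most
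\begin{equation}\label{stars}
u+3\theta+v\exp\big\{C\theta^{-2}\big(1+S(k+n)-S(k-1)\big)\big\},
\end{equation}
such that for every $w\sim_kw^0$ the law $P_w$ is within total variation distance
\begin{equation}\label{tv}
\frac{4n}{T}\exp\Big(-\frac{\theta^2}{100\,Tr_m^2}\Big)
\end{equation}
of a law which fits $Z'$. If $Tr_m\le\theta/5$, then $P_w$ itself fits $Z'$.
\end{lemma}

\begin{proof}
Cut the stretch into an initial part of length in $[m,m+\ell)$, pieces of size $T$, and a remainder. Declare each piece \emph{active}, independently, with probability $1-\theta$. Cells outside the active pieces are \emph{passive}. The environment $e$ records the active pieces, an independent pair $(Y,Z)$ given by $\QQ(T,u,v)$ on each of them, and the coin and the word $Y$ of each passive cell. Put $Z=Y$ on the passive cells. The expected fraction of stars in $Z$ is at most $u+2\theta$.

\medskip\noindent\emph{A truncated law.}
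Fix $w\sim_kw^0$. Inside a piece, let $\zeta$ be the product of the ratios $p(g|wx)/p(g|w^0x)$ over the letters $g$ generated so far in that piece; here $x$ is the word preceding $g$ in the stretch. Let $\tilde P$ follow $p(\cdot|wx)$, with one exception: once $|\zeta-1|>\theta/4$, it follows $p(\cdot|w^0x)$ until the end of the piece, and $\zeta$ is frozen.

For small $c$ we always have $|\zeta-1|\le\theta/2$. Freezing requires $|\log\zeta|>\theta/5$, which is impossible if $Tr_m\le\theta/5$. In general, there are at most $2n/T$ pieces, and Lemma \ref{hoeff} with $\sigma^2=4Tr_m^2$ bounds $\|\tilde P-P_w\|$ by (\ref{tv}). It remains to construct $Z'$, independently of $w$, so that $\tilde P$ fits it.

\medskip\noindent\emph{Coupling with the environment.}
Given the word $x$ before a piece, the law of that piece under $\tilde P$ is
\[
\zeta P_{w^0x}=(1-\theta)P_{w^0x}+\theta R,\qquad R=\frac{\zeta-1+\theta}{\theta}\,P_{w^0x}.
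\]
On an active piece, use the coupling given by $\QQ(T,u,v)$ for the history $w^0x$. On the other pieces we have to realize $R$, and outside the pieces $P_{wx}$.

Consider a passive cell preceded by a word $x$ of length $j$, and let $\mu$ be the conditional law to be realized on it. Then
\[
\Big|\frac{\mu}{P_{w^0x}}-1\Big|\le\min\Big(\frac\delta2,\frac{Cr_{k+j}}{\theta}\Big).
\]
Outside the pieces this follows from $k\ge k_1$. Inside a piece, $\zeta-1+\theta\ge\theta/2$ and the cell changes $\zeta$ by at most $Cr_{k+j}$; moreover $r_{k+j}\le r_m\le\sqrt c\,\theta$, with $c$ small. If the coin of the cell selects the sound part, use the coupling of that part with $P_{w^0x}$. If it selects the blank part, sample from $(\mu-(1-\delta)P_{w^0x})/\delta$.

This defines conditional laws $\Gamma_w(\cdot|e)$, concentrated on $[Y]$, whose average is $\tilde P$. The steps of $\Gamma_w(\cdot|e)$ and $\Gamma_{w^0}(\cdot|e)$ differ only on passive cells whose coin selects the blank part. There the logarithm of their ratio is at most $Cr_{k+j}/\theta$ in absolute value. By Lemma \ref{hoeff} with $q=2$, for every $e$ and every $w\sim_kw^0$, these two laws satisfy on their common support the hypothesis of Lemma \ref{list}, with
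\[
h=C\theta^{-2}\big(S(k+n)-S(k-1)\big).
\]

\medskip\noindent\emph{Covering the errors.}
Given $e$, draw $\mathcal L$ as in Lemma \ref{list}, with $\nu=\Gamma_{w^0}(\cdot|e)$ and $M=\lceil2+he^h\theta^{-2}\rceil$. Obtain $Z'$ from $Z$ by putting a star on every error of every word in $\mathcal L$. These words extend $Y$, so $Z'\succeq Y$. Each sample has expected fraction of errors at most $v$. Hence the expected fraction of stars in $Z'$ is at most $u+3\theta+Mv$, which gives (\ref{stars}). The word $Z'$ does not depend on $w$, and $\tilde P$ fits it by Lemma \ref{list}.
\end{proof}

If $k$ is bounded, the exponential in (\ref{stars}) can be a large power of $n$, which the $v$ of Lemma \ref{soft} need not compensate. We therefore first reduce $v$, using Lemma \ref{trial} to make $k$ large.

\begin{lemma}\label{boost}
Let $H$ be large enough and assume $\QQ(T,u,e^{-H})$. Let $N\ge H^2T$ be a regular scale, put $T'=N\lceil e^{H^{0.7}}\rceil$, and suppose that $2T'\le4^t$. Then $\QQ(T',u+7H^{-0.05},e^{-H^{1.1}})$ holds.
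\end{lemma}

\begin{proof}
Put $\theta=H^{-0.05}$ and $K=\lceil H^{1.2}\rceil$, and take $\eta$ from Lemma \ref{trial}. Thus $\log(1/\eta)\le CH^{0.6}\log H$. From the left of a stretch of size $T'$ cut $\lceil1/(\eta\theta)\rceil$ \emph{trials}, each made of $K$ pieces of size $N$. For large $H$ they occupy a fraction at most $\theta$ of the stretch. Flag the trials independently with probability $\eta$. The probability that none is flagged is at most $\theta$.

On the first flagged trial put the word $V$ of Lemma \ref{trial}. On the whole stretch to its right put the word $Z'$ of Lemma \ref{cover}, with $k=N/2$, $m=N$, and a history $w^0$ ending with the last $N/2$ letters of $V$. Put $Y$ everywhere else, and call the result $Z$.

Lemma \ref{cover} applies because, by (\ref{reg}), $Tr_N^2\le CT/N\le CH^{-2}$. Also by (\ref{reg}), the exponent in (\ref{stars}) is at most $CH^{0.8}$, so (\ref{stars}) is at most $u+4\theta$. The expected fraction of stars in $Z$ is therefore at most $u+6\theta$. With $y=N/T\ge H^2$, the bound (\ref{tv}) is at most
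\[
8y\exp\big(H^{0.7}-cH^{-0.1}y\big)\le e^{-H^{1.2}}.
\]

Generate $X\sim P_w$ trial by trial with the decomposition of Lemma \ref{trial}, using $R$ before the first flag and $A'$ on the flagged trial. If $X\succeq V$ there, the current history agrees with $w^0$ in its last $N/2$ letters, and we continue with the coupling provided by Lemma \ref{cover}. In all other cases we continue with the kernel $p$, extending $Y$. Then
\[
\Pr(X\not\succeq Z)\le e^{-cK}+e^{-H^{1.2}}\le e^{-H^{1.1}}\le\theta^{C_1}.
\]
By Lemma \ref{repair}, the word $Z^\theta$ has the required properties.
\end{proof}

\begin{proposition}\label{refine}
For every system of cells and every $\epsilon>0$, all sufficiently long stretches carry a sound $Z\succeq Y$ with expected fraction of stars at most $\epsilon$.
\end{proposition}

\begin{proof}
It suffices to obtain the bound $6\epsilon$ for $\epsilon\le1/2$. Put $H_{j+1}=H_j^{1.1}$, with $H_0$ large enough for Lemma \ref{boost} and such that $7\sum_jH_j^{-0.05}\le\epsilon$. By Lemma \ref{soft}, $\QQ(T_0,0,e^{-H_0})$ holds for some $T_0$.

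Take a large $t$ as in Lemma \ref{scales}. Let $J=O(\log\log t)$ be the first index with $H_J\ge t^{1.1}$. For $j<J$ we have $H_j^{0.7}\le t^{0.77}$. As there are at least $c_0t$ regular scales, we can choose among them $N_0<\dots<N_{J-1}$ with consecutive ratios at least $2^{t^{0.8}}$. For large $t$, Lemma \ref{boost} applies successively to the pairs $(H_j,N_j)$. It yields
\[
\QQ(T,\epsilon,e^{-t^{1.1}})\qquad\text{with }T\le2^{(1-c_0)t+t^{0.8}} .
\]

Now apply Lemma \ref{cover} to stretches of size $n=4^t/2$, with $\theta=\epsilon$, $k=k_1$, $m=\lfloor2^{(2-c_0)t}\rfloor$, and $w^0$ ending with $\mathbf b_{k_1}$. Since $r_m^2\le2Dt/m$, we have $Tr_m\le2^{-c_0t/2+o(t)}$. The exponent in (\ref{stars}) is $O(t)$. So, for large $t$, every stretch of size $n$ carries $Z'\succeq Y$ with expected fraction of stars at most $5\epsilon$, which is fitted by $P_w$ for all $w$ ending with $\mathbf b_{k_1}$.

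Finally scan a long stretch from the left. Cut slots as in Lemma \ref{marks}, with $L=k_1$, until one is marked. Put $Z'$ on the following stretch of size $n$, and start again. Stop when at most $n+2k_1$ sites remain, and keep $Y$ wherever no $Z'$ was placed. Each cut depends only on the variables to its left, so $Y$ retains its product law, and the resulting word is sound. Each wait for a mark has expected length at most $2k_1/\alpha_{k_1}$, which does not depend on $t$. So the expected fraction of sites not covered by a word $Z'$ is at most $\epsilon$, if first $t$ and then the stretch are large enough.
\end{proof}

\section{An algorithm which works at the critical rate}\label{sec6}

\begin{theorem}\label{main}
Let $G$ be finite or countable, and assume A1; either condition in (\ref{either}) suffices. Then $p$ admits a coalescent coding if and only if A2 holds. In this case there is exactly one compatible process. It is stationary, and it is a finitary factor of an i.i.d.\ sequence.
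\end{theorem}

\begin{proof}
By Proposition \ref{unique}, we only have to construct the coding under A1 and A2.

\medskip\noindent\emph{The systems of cells.}
The system of level $0$ has one type, of length one and always blank. Given the system of level $k$, let $\epsilon=2^{-k-3}$. Choose $b_k\ge2$ so that Proposition \ref{refine} provides a word $Z$ on every stretch of at least $b_k$ cells. The types of level $k+1$ are the stretches having between $b_k$ and $2b_k$ cells. For each of them, replace $Z$ by $Y$ when $Z$ falls outside a fixed finite set of probability at least $1-\epsilon$, and also on an independent event of probability $\epsilon$. Both replacements preserve soundness.

The resulting word $Y^+\succeq Y$ has finitely many values, and its expected fraction of stars is at most $2^{-k-1}$. It is a mixture of the blank word, with weight $\epsilon\delta^{2b_k}$, and of a sound word. So we have a system of level $k+1$.

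\medskip\noindent\emph{The partitions.}
Split each $U_n$ into infinitely many independent uniform variables. The cells of level $0$ are the sites of $\mathbf Z$. Give each cell of level $k$ a fresh uniform label, read at its left end. Select a cell if no cell with a smaller label, at distance less than $b_k$ cells, is selected. The probability that a chain of $j$ such steps with decreasing labels starts from a given cell is at most $(2b_k)^j/j!$. Hence the rule is well defined, and it is decided by reading finitely many labels. Consecutive selected cells are between $b_k$ and $2b_k$ cells apart. We start a cell of level $k+1$ at each of them.

\medskip\noindent\emph{The letters.}
Let $Y^{(0)}$ be blank. On each cell of level $k+1$, sample $Y^{(k+1)}$ from the conditional law of $Y^+$ given $Y=Y^{(k)}$, using a fresh uniform variable at the left end. Then $Y^{(k+1)}\succeq Y^{(k)}$. Given all the partitions, the word of each cell has the law of its type, and the words of disjoint cells, of any levels, are independent.

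By stationarity and averaging over a long interval, $\Pr(Y^{(k)}_0=*)\le2^{-k}$. So there is a.s.\ a first level at which site $n$ receives a letter. Let $X_n$ be this letter, and let $\tau_n$ be the left end of the cell of that level containing $n$. The construction commutes with shifts, and each level is computed at a given site from finitely many sources. This proves C1.

\medskip\noindent\emph{Coalescence.}
Fix $m$ and $w$. A given site is a left end of level $k$ with probability at most $2^{-k}$. So a.s.\ each $n\ge m$ lies in a maximal cell contained in $[m,\infty)$, and these cells partition $[m,\infty)$. Given the partitions, their words are independent and sound. We can therefore generate $X^{m,w}$ on them from left to right, with law $P_w$, so that it extends all these words. If $\tau_n\ge m$, the cell which defines $\tau_n$ is contained in one of the maximal cells. Hence $X_n^{m,w}=X_n$, which is C2.
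\end{proof}

\begin{corollary}
Let $G$ be finite, $p>0$ and $\limsup\sqrt k\,r_k<2\sqrt2$. Then there is a unique compatible process, and it can be perfectly simulated. It is isomorphic to a Bernoulli shift, and under $P_w$ the law of a window moving to $+\infty$ converges to the stationary one, uniformly in $w$.
\end{corollary}

\begin{proof}
The first condition in (\ref{either}) holds. By continuity and compactness $p$ is bounded below, which gives A2. The last two claims follow from Ornstein's theorem that factors of Bernoulli shifts are Bernoulli \cite{Or}, and from (\ref{loss}).
\end{proof}

We now compare our assumptions with those of \cite{DP}.

\begin{corollary}\label{walk}
Suppose that the positive values of $p$ on $\HH$ are at least $\epsilon>0$, that A2 holds, and that
\begin{equation}\label{square}
\liminf_{n\to\infty}\frac1{\log n}\sum_{k=1}^n(1-a_k)^2<4\epsilon^2 .
\end{equation}
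Then $p$ admits a coalescent coding. For kernels with such a lower bound, A2 and (\ref{square}) follow from the hypotheses of Theorem 2 of \cite{DP}.
\end{corollary}

\begin{proof}
By monotonicity, (\ref{square}) implies $a_k\to1$. If $w\sim_kw'$, then $p(g|w')\ge p(g|w)-(1-a_k)$. Hence $r_k\le(1+o(1))(1-a_k)/\epsilon$, and the second condition in (\ref{either}) holds.

If (\ref{cff}) holds, then $a_k\to1$ and $\prod_{k\le n}a_k\ge n^{-2}$ for infinitely many $n$. For these $n$ we have $\sum_{k\le n}(1-a_k)\le2\log n$, so the lower limit in (\ref{square}) is zero. Under the other hypothesis of \cite{DP}, with positive probability all trajectories coalesce in the Markovian regime and remain in that regime for $k_0$ more steps. They then end with a common word of length $k_0$. As there are countably many words, A2 follows.
\end{proof}

\begin{example}
The generalized random walks of \cite{DP}, on a finite graph with a single closed class which is aperiodic, satisfy A2 with $k_0=1$. So Corollary \ref{walk} applies to them, with (\ref{square}) in place of (\ref{cff}). For a concrete case at the critical rate, let $G=\mathbf Z/3\mathbf Z$ and
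\[
p(w_{-1}\pm1\,|\,w)=\tfrac12\big(1\pm\phi(w)\big).
\]
Here $\phi$ is any function with $|\phi|\le1/2$ and $|\phi(w)-\phi(w')|\le\beta/\sqrt k$ for $w\sim_kw'$, where $\beta<\sqrt2$. Then $r_k\le2\beta/\sqrt k$ and A2 holds with $s=2$, so Theorem \ref{main} applies. No monotonicity is needed, $a_0=0$, and (\ref{cff}) fails whenever the oscillations of $\phi$ are of exact order $k^{-1/2}$.
\end{example}

We close with what the theorem leaves open. The exponent $1/2$ is optimal by \cite{BHS} and Proposition \ref{unique}, but we have not shown that the constants in (\ref{either}) are optimal. We do not know whether, under A1 and A2, the coding can be made to read only past sources. The joint laws used at each level come from existence arguments, and we give no bound on the running time. Finally, kernels with $r_k=\infty$ for every $k$, some of which satisfy the hypotheses of \cite{DP}, are outside the scope of the proof.

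\end{document}
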